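\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mF}{\mathbb F}
\newcommand{\mR}{\mathbb R}
\newcommand{\tK}{\widetilde K}
\newcommand{\bK}{\mathbf K}
\newcommand{\cO}{\mathcal O}
\newcommand{\tate}[1]{\langle #1\rangle}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{Cor}{Corollary}

\begin{document}

\title{Relating the Bass Nil-groups to the Farrell Nil-groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafont and Ortiz asked whether the vanishing of the Bass Nil-group $NK_i(R)$
forces the vanishing of all the Farrell Nil-groups $NK_i(R,\alpha)$, especially
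when $R$ is the integral group ring of a finitely generated group. We answer this
in every degree. For group rings the answer is yes for $i\leq 0$, given the
Farrell-Jones Conjecture, and it is no for every $i\geq 1$. For general rings it
is no for every $i$. The main step is to show that $NK_1(\mZ L)$ vanishes for
every acyclic, countable, locally finite $p$-group $L$ with $p$ odd.
\end{abstract}

\maketitle

\section{Statement of results.}

Let $\alpha$ be an automorphism of a ring $R$, and let $R_\alpha[t]$ be the
polynomial ring with $tr=\alpha(r)t$. The Farrell Nil-group $NK_i(R,\alpha)$ is
the kernel of $K_i(R_\alpha[t])\to K_i(R)$. For $\alpha=\mathrm{id}$ it is the
Bass Nil-group $NK_i(R)$. Lafont and Ortiz \cite{LO} reduced the vanishing of the
Waldhausen Nil-groups of virtually cyclic groups to the vanishing of Farrell
Nil-groups, and the two groups were later shown to be isomorphic \cite{DKR, DQR}.
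The paper \cite{LO} ends by asking whether one can go on to remove the twisting:
does $NK_i(R)=0$ imply $NK_i(R,\alpha)=0$ for every $\alpha$? It singles out the
case where $R=\mZ G$, the group $G$ is finitely generated, and $\alpha$ is an
automorphism of $G$. We prove:

\begin{main}
\leavevmode
\begin{itemize}
\item[(A)] Let $\alpha$ be an automorphism of a group $G$, and suppose that
$G\rtimes_\alpha\mZ$ satisfies the Farrell-Jones Conjecture in $K$-theory. If
$i\leq 0$ and $NK_i(\mZ G)=0$, then $NK_i(\mZ G,\alpha)=0$.
\item[(B)] There is a finitely generated group $G$, with an automorphism $\alpha$
of order two, such that $NK_1(\mZ G)=0$ and $NK_1(\mZ G,\alpha)\neq 0$.
\item[(C)] For every $N\geq 2$ there is a finitely generated virtually abelian
group $G$, with an automorphism $\alpha$ of finite order, such that
$NK_i(\mZ G)=0$ for all $i\leq N$ and $NK_i(\mZ G,\alpha)\neq 0$ for
$2\leq i\leq N$.
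\item[(D)] For every $i\in\mZ$ there is a noetherian $\mQ$-algebra $R$, with an
automorphism $\alpha$, such that $K_j(R[x_1,\dots,x_n])=K_j(R)$ for all $j$ and
$n$, while $NK_i(R,\alpha)\neq 0$.
\end{itemize}
\end{main}

The Farrell-Jones Conjecture is used only in (A). For $N=2$ the group in (C) can
be taken to be the virtually cyclic group $C_3\rtimes\mZ$. The proof occupies
Section 2, and Section 3 lists what remains open.

Let us recall what is known for a finite group $H$. All its Nil-groups vanish in
negative degrees \cite{FJ}. If $|H|$ is square-free, they also vanish in degrees
$0$ and $1$; this is due to Harmon \cite{Ha}, and to Juan-Pineda and Ramos
\cite{JR} in the twisted case. For abelian $H$ this is the only way that
$NK_1(\mZ H)$ can vanish (Martin \cite{Ma}, Nicholson \cite{Ni}). Chinburg,
Morrow, Pappas and Taylor \cite{CMPT} have shown that $NK_n(\mZ H)$ always has
finite exponent. Parts (A) and (B) come from the following two theorems, which
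show that for infinite groups the degrees $0$ and $1$ behave very differently.

\begin{theorem}\label{zero}
Let $G$ be any group with a finite subgroup whose order is not square-free. Then
$NK_0(\mZ G)\neq 0$.
\end{theorem}

\begin{theorem}\label{one}
Let $p$ be an odd prime, and let $L$ be a countable, locally finite $p$-group with
$H_n(L;\mZ)=0$ for all $n\geq 1$. Then $NK_1(\mZ L)=0$.
\end{theorem}

Bass asked whether $K_n(R[t])=K_n(R)$ implies $K_n(R[t_1,t_2])=K_n(R)$.
Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW1} gave a counterexample with
$n=0$ and $R$ a commutative algebra over a field of characteristic zero. We obtain
one for $K_1$ of an integral group ring.

\begin{Cor}
There is a finitely generated group $G$ with $K_1(\mZ G[t])=K_1(\mZ G)$ and
$K_1(\mZ G[t_1,t_2])\neq K_1(\mZ G)$.
\end{Cor}

\begin{proof}
The group constructed for (B) contains $C_{p^2}$, so $NK_0(\mZ G)\neq0$ by
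Theorem \ref{zero}. By a theorem of Vorst \cite[V.8]{We3}, any ring with
$K_1(R[t_1,t_2])=K_1(R)$ has $NK_0(R)=0$.
\end{proof}

\section{Proof of the Main Theorem.}

All $K$-theory is non-connective, and $\bK$ denotes the corresponding coefficient
system for equivariant homology \cite{DL}. Two standard decompositions will be
used.

\begin{itemize}
\item Fix a prime $p$. Write $\Lambda\tate t$ for the $p$-adic completion of
$\Lambda[t]$, and put $A=\mZ_p\tate t$ and $B=A[1/p]$. For a $p$-adic field $F$
with ring of integers $\cO$, put $F\tate t=\cO\tate t[1/p]$. For any group $G$,
the map $\mZ[t]G\to AG$ of ordinary group rings is an isomorphism modulo each
power of $p$. So there is a natural Mayer-Vietoris sequence \cite[V.7]{We3}
\begin{equation}\label{mv}
K_{n+1}(AG)\oplus K_{n+1}(\mZ[\tfrac1p][t]G)\to K_{n+1}(BG)
\xrightarrow{\ \partial\ }K_n(\mZ[t]G)\to\cdots .
\end{equation}
A tilde will denote the kernel of the split surjection given by $t\mapsto 0$.

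\item A non-zero homomorphism $\Gamma\to\mZ$ makes $\Gamma$ act on $\mR$. Let
$\mathcal N_n(\Gamma)$ be the relative term of the assembly map
$H_n^\Gamma(\mR;\bK)\to K_n(\mZ\Gamma)$. For $\Gamma=G\rtimes_\alpha\mZ$, the
twisted Bass-Heller-Swan theorem (see \cite{LS}) says that this map is split
injective and that
\begin{equation}\label{bhs}
\mathcal N_n(\Gamma)\cong NK_n(\mZ G,\alpha)\oplus NK_n(\mZ G,\alpha^{-1}).
\end{equation}
\end{itemize}

We prove Theorem \ref{zero} and part (A) in Section 2.1, and Theorem \ref{one} in
Sections 2.2 and 2.3. Section 2.4 gives a locally finite example for (B), which is
made finitely generated in Section 2.5. Parts (C) and (D) are proved in Sections
2.6 and 2.7.

\subsection{Degree zero}

We first prove Theorem \ref{zero}. For some prime $p$, the group $G$ has a
subgroup $H$ of order $p^2$. Let $e=p^{-2}\sum_{h\in H}h$. This is an idempotent
and $1+pt$ is a unit of $A$, so $u=1+pte$ is a unit of $BG$. It equals $1$ at
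$t=0$, so $\partial u\in NK_0(\mZ G)$. We show that $\partial u\neq0$.

For a square matrix over a group ring, let $\tau$ be the sum of the coefficients
of $1\in G$ in the diagonal entries. This is a trace, so
$$D(U)=\tau\big(U(0)^{-1}U'(0)\big)$$
defines a homomorphism $D:K_1(BG)\to\mQ_p$. It maps $K_1(AG)$ into $\mZ_p$.

We claim that $D$ vanishes on $K_1(\mZ[\frac1p][t]G)$. By Higman linearization,
this group is generated by constant matrices and matrices $1-\nu t$ with $\nu$
nilpotent. So we need $\tau(\nu)=0$. The trace $\tau$ extends to matrices over
the group von Neumann algebra. There we have the projections $q_j$ onto
$\ker\nu^j$, and $\nu q_j=q_{j-1}\nu q_j$. Hence
$$\tau(\nu)=\sum_j\tau\big((q_j-q_{j-1})\nu(q_j-q_{j-1})\big)=0 .$$
By \eqref{mv}, $D$ maps the kernel of $\partial$ into $\mZ_p$. Since
$D(u)=p\,\tau(e)=1/p$, Theorem \ref{zero} follows.

Now let $\Gamma=G\rtimes_\alpha\mZ$ be as in (A). Suppose that, for all $n\leq q$,
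the Nil-groups in degree $n$ of all virtually cyclic subgroups of $\Gamma$ vanish.
By the Farrell-Jones Conjecture and the transitivity principle
\cite[Theorem 2.3]{DL}, the assembly map from the family of finite subgroups is
then onto $K_n(\mZ\Gamma)$ for $n\leq q$. It factors through
$H_n^\Gamma(\mR;\bK)$, so $NK_n(\mZ G,\alpha)=0$ for $n\leq q$ by \eqref{bhs}.

The supposition always holds for $q=-1$ \cite{FJ}, which proves (A) for $i<0$. If
$NK_0(\mZ G)=0$, then by Theorem \ref{zero} all finite subgroups of $\Gamma$ have
square-free order, since they lie in $G$. The supposition then holds for $q=1$, by
\cite{JR} for the Farrell Nil-groups and by \cite{LO} for the Waldhausen
Nil-groups. This proves (A), and it also gives $NK_1(\mZ G,\alpha)=0$.

\subsection{Acyclicity kills the contribution of $K_1$}

In Sections 2.2 and 2.3, $L$ is as in Theorem \ref{one}, and $H$ and $H'$ are
finite subgroups of $L$. We must show that every element of $NK_1(\mZ H)$ dies in
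some $NK_1(\mZ H')$. The ring $\mZ[\frac1p]H$ is regular, so \eqref{mv} gives an
exact sequence
\begin{equation}\label{seq}
\tK_2(BH)\xrightarrow{\ \partial\ }NK_1(\mZ H)\to\tK_1(AH)\to\tK_1(BH).
\end{equation}

Representations of $p$-groups have Schur index one when $p$ is odd. So $\mQ_pH$ is
a product of matrix algebras over $p$-adic fields $F_j$, and $BH$ is Morita
equivalent to $\prod F_j\tate t$. Each $F_j\tate t$ is Euclidean, so $\tK_1(BH)$
is a product of groups of units with constant term $1$, and is torsion free. The
group $NK_1(\mZ H)$ is $p$-primary \cite{We1} and has finite exponent
\cite[Theorem 1.3.1]{CMPT}. With \eqref{seq}, this gives:

\vskip 5pt
\noindent{\bf Fact 1:} The group $NK_1(\mZ H)$ is killed by a power of $p$, and
its image in $\tK_1(AH)$ is the whole torsion subgroup.
\vskip 5pt

The next lemma is in the spirit of the description of $SK_1$ of $p$-adic group
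rings by $H_2(H)$, due to Oliver \cite{Ol} and to Chinburg, Pappas and Taylor
\cite{CPT}. We prove it with topological cyclic homology.

\begin{lemma}\label{k1}
For every $x\in NK_1(\mZ H)$ there is $H'\geq H$ such that $x$ maps to zero in
$\tK_1(AH')$.
\end{lemma}

\begin{proof}
Let $X(H)$ be the $p$-completion of the fiber of the augmentation
$K(AH)\to K(A)$. We first identify $X(H)$ with the corresponding fiber in $\TC$.

The fiber $K^{\mathrm{inf}}$ of the cyclotomic trace is nil-invariant and
satisfies excision \cite{DGM, LT}. For a commutative henselian pair $(R,I)$, the
map $K^{\mathrm{inf}}(R)\to K^{\mathrm{inf}}(R/I)$ is a $p$-adic equivalence
\cite{CMM}. Choose a maximal order $M\supset\mZ_pH$ and $n\geq 1$ with
$p^nM\subset p\mZ_pH$. The ring $M\tate t$ is Morita equivalent to a commutative
$p$-complete ring. So $M\tate t\to M\tate t/p^n$ induces a $p$-adic equivalence on
$K^{\mathrm{inf}}$. By excision, so does $AH\to AH/p^nM\tate t$, and the target of
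this map is a nilpotent extension of $\mF_p[t]$. Thus
$K^{\mathrm{inf}}(AH)\to K^{\mathrm{inf}}(\mF_p[t])$ is a $p$-adic equivalence for
every $H$, including the trivial group. It follows that
$$X(H)\simeq\TC(\Theta\otimes\Sigma^\infty\mathcal LBH)^\wedge_p,
\qquad\Theta=\THH(\mZ[t]).$$
Here $\mathcal LBH$ is the free loop space of the classifying space of $H$,
pointed by the constant loop, and its Frobenius comes from the $p$-th power map on
loops \cite[IV.3]{NS}.

Let $\mathcal L_j\subset\mathcal LBH$ be the union of the components of elements
$g$ with $g^{p^j}=1$. The space $\mathcal L_0$ of constant loops is the
classifying space of $H$, with trivial cyclotomic structure. Since $\TC/p$
commutes with colimits of connective cyclotomic spectra \cite{CMM}, it contributes
$$Y(H)=\big(\TC(\mZ[t])\otimes\Sigma^\infty\mathcal L_0\big)^\wedge_p .$$
Put $W_j=\TC(\Theta\otimes\Sigma^\infty(\mathcal L_j/\mathcal L_0))^\wedge_p$. For
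large $j$ this is the cofiber of $Y(H)\to X(H)$.

We claim that $\pi_nW_j=0$ for $n\leq0$ and that $\pi_1W_j$ is torsion free. For
$j\geq1$ the $p$-th power map carries $\mathcal L_j$ into $\mathcal L_{j-1}$, so
the Frobenius of $\mathcal L_j/\mathcal L_{j-1}$ is null. Therefore
$$W_j/W_{j-1}\simeq\Sigma\Big(\big(\Theta\otimes
\Sigma^\infty(\mathcal L_j/\mathcal L_{j-1})\big)_{hS^1}\Big)^\wedge_p .$$
This spectrum has no homotopy in degrees $\leq0$, and its $\pi_1$ is a finite sum
of copies of $A$. Its $\pi_2$ is the derived $p$-completion of a summand of
$\HC_1(\mZ[t]H)$, which is a torsion group because $\HC_1(\mQ[t]H)=0$. The
completion of a torsion group has no non-zero map to a torsion free, derived
$p$-complete group. So, inductively, the boundary map to $\pi_1W_{j-1}$ is zero,
and $\pi_1W_j$ is an extension of torsion free groups. This proves the claim.

Since $NK_1(\mZ)=0$, the element $x$ defines a class in $\pi_1X(H)$. This class is
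torsion, so by the claim it comes from $\pi_1Y(H)$. As $\TC(\mZ[t])^\wedge_p$ has
no homotopy below degree $-1$, it comes from a finite subcomplex of the
classifying space of $H$. The classifying space of $L$ is stably contractible, so
this subcomplex maps stably trivially to the classifying space of some $H'$.

Hence $x$ dies in $\pi_1X(H')$. Its image in $\tK_1(AH')$ is therefore a torsion
element which is divisible by every power of $p$. By Fact 1, it is zero.
\end{proof}

\subsection{Acyclicity kills the contribution of $K_2$}

By Lemma \ref{k1} and \eqref{seq}, it remains to treat the image of $\partial$.
The key point is that $\tK_2(BH)$ has a great deal of torsion.

\begin{lemma}\label{dense}
Let $F$ be a $p$-adic field and $N\geq1$. Every element of $\tK_2(F\tate t)$ is
the sum of an element of $p$-power order and a multiple of $p^N$.
\end{lemma}

\begin{proof}
Let $\cO$ be the ring of integers of $F$, with uniformizer $\pi$ and residue field
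$k$. By localization and homotopy invariance for $k$, we have
$\tK_2(F\tate t)=\tK_2(\cO\tate t)$.

For an ideal $I$ in the Jacobson radical of a commutative ring $R$, the kernel of
$K_2(R)\to K_2(R/I)$ is generated by the Dennis-Stein symbols $\tate{f,g}$ with
$f\in I$ and $g\in R$ (see \cite[III.5]{We3}). Since $K_2(k[t])=0$, the group
$K_2(\cO\tate t)$ is generated by such symbols with $f$ divisible by $\pi$. The
relation $\tate{c,g}+\tate{c',g}=\tate{c+c'-gcc',g}$ gives
$$p^N\tate{c,g}=\big\langle\big(1-(1-gc)^{p^N}\big)/g,\ g\big\rangle,$$
where the first entry is read as a polynomial in $c$ and $g$. By Hensel's lemma,
every $f$ divisible by $p^{2N+1}$ occurs as this first entry, with $c$ divisible
by $p$. So the kernel of $K_2(\cO\tate t)\to K_2(\cO\tate t/p^{2N+1})$ consists of
multiples of $p^N$. We may therefore restrict attention to the reduced part $x$ of
a symbol $\tate{f,g}$ in which $f$ and $g$ are \emph{polynomials}.

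Write $K_2(-;\mQ_p)$ for $\pi_2$ of $p$-completed $K$-theory, with $p$ inverted.
It suffices to show that $x$ vanishes in $K_2(\cO\tate t;\mQ_p)$. Indeed, then for
some $r$ the element $p^rx$ is divisible by every power of $p$, and writing
$p^rx=p^{r+N}y$ we find that $x-p^Ny$ is killed by $p^r$.

By transfer, we may check the vanishing after a finite extension of $F$. Choose it
so ramified that its uniformizer $\varpi$ satisfies
$v(\varpi)\deg(fg)<v(\pi)$, and rename it $F$. Put $s=\varpi t$. Then $1-fg$ is a
unit in $F\tate s$, so $x$ comes from $\tK_2(F\tate s)=\tK_2(\cO\tate s)$. It is
enough to show that $\cO\tate s\to\cO\tate t$ induces zero on $\tK_2(-;\mQ_p)$.

For a commutative ring $R$ that is henselian along $p$, the Beilinson fiber square
\cite{AMMN} gives a natural equivalence
$K(R,(p);\mQ_p)\simeq\Sigma\HC(R;\mQ_p)$. The reduced $K$-groups of $(\cO/p)[t]$
have finite exponent \cite{GH}. So $\tK_2(\cO\tate t;\mQ_p)$ is naturally obtained
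from
$$\widetilde{\HC}_1(\cO[t]/\mZ_p)=\bigoplus_{m\geq1}
\frac{\Omega^1_{\cO/\mZ_p}t^m\oplus\cO\,t^{m-1}dt}{d(\cO t^m)}$$
by taking the derived $p$-completion and inverting $p$. The $m$-th summand is an
extension of $\cO/m$ by a quotient of the finite group $\Omega^1_{\cO/\mZ_p}$. The
substitution $s=\varpi t$ acts on $\cO/m$ as multiplication by $\varpi^m$. There
is an $r$ with $p^r\varpi^m\in m\cO$ for all $m$. So the induced map is killed by
a fixed power of $p$, and this remains true after completion.
\end{proof}

\begin{lemma}\label{tors}
If $y\in\tK_2(BH)$ has $p$-power order, then $\partial y$ dies in $NK_1(\mZ H')$
for some $H'\geq H$.
\end{lemma}

\begin{proof}
Suppose $p^ry=0$. Let $I(H)$ be the augmentation ideal of the complex
representation ring $R(H)$. By Atiyah's completion theorem \cite{At}, the reduced
topological $K$-theory of the classifying space of $H$, with coefficients in
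$\mZ/p^r$, is $I(H)/p^r$ in even degrees and zero in odd degrees. Since $L$ is
acyclic, the Milnor sequence shows that the inverse limit of the groups $I(H)/p^r$
over the finite subgroups of $L$ is zero. These groups are finite. So there is
$H'\geq H$ such that
$$\rho|_H-\dim\rho\in p^rR(H)\quad\text{for every representation $\rho$ of $H'$.}$$

Let $\iota:H\to H'$ be the inclusion and $\epsilon:H\to H'$ the trivial
homomorphism. Each makes $\mQ H'$ into an $H$-$H'$-bimodule. The difference of the
two bimodules in $R(H\times H')$ is
$$\sum_{\rho\ \mathrm{irreducible}}(\rho|_H-\dim\rho)\otimes\rho^*=p^r\xi$$
for some $\xi\in R(H\times H')$. The character of $\xi$ is rational valued and
$H\times H'$ is a $p$-group of odd order, so $\xi$ is a virtual rational
representation.

Tensoring with a rational bimodule gives a map $\tK_2(BH)\to\tK_2(BH')$, which
depends additively on the bimodule. Hence
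$\iota_*y-\epsilon_*y=p^r\xi_*y=0$. So $\iota_*\partial y=\epsilon_*\partial y$.
This is zero, because $\epsilon_*$ factors through $NK_1(\mZ)=0$.
\end{proof}

We can now prove Theorem \ref{one}. Let $x\in NK_1(\mZ H)$. By Lemma \ref{k1} and
\eqref{seq}, after enlarging $H$ we have $x=\partial z$. By Fact 1 we can choose
$N$ with $p^NNK_1(\mZ H)=0$. By Lemma \ref{dense} we have $z=y+p^Nz'$ with $y$ of
$p$-power order. Then $x=\partial y$, which dies in a larger finite subgroup by
Lemma \ref{tors}. Since $K$-theory commutes with directed unions, $NK_1(\mZ L)=0$.

\subsection{An acyclic group with a non-zero Farrell Nil-group}

Fix an odd prime $p$. Let $L$ be the group of upper unitriangular matrices over
$\mZ/p^2$, with rows and columns indexed by the ordered set $\mQ$, which have only
finitely many non-zero entries off the diagonal. For a finite set $S\subset\mQ$,
let $U_S$ be the finite $p$-group of matrices supported on $S$. Then $L$ is the
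union of the $U_S$. This is a McLain group, and such groups are known to be
acyclic (see \cite{Be}). We include a proof, which adapts a familiar trick of
Quillen and Suslin for triangular matrix groups.

\begin{lemma}\label{acyclic}
The group $L$ is acyclic.
\end{lemma}

\begin{proof}
Fix $n\geq1$. We show by induction on $|S|$ that $U_S\to L$ is zero on $H_n$. The
case $|S|=1$ is trivial. Otherwise let $s_1=\min S$ and $S'=S-\{s_1\}$. Then
$U_S=V\rtimes U_{S'}$, where the abelian group $V$ is the first row. Choose $m>n$
and rationals $s_1<s_2<\dots<s_m<\min S'$. The rows $s_1,\dots,s_m$ give a
subgroup $V^m\rtimes U_{S'}$ of $L$. For $J\subset\{1,\dots,m\}$, let
$f_J:U_S\to V^m\rtimes U_{S'}$ place a copy of the first row in each position in
$J$, and zero in the other positions.

Let $e_j$ be the endomorphism of $V^m\rtimes U_{S'}$ that kills the $j$-th copy of
$V$. The idempotent $\prod_j(1-e_{j*})$ projects $H_*(V^m\rtimes U_{S'})$ onto the
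hyperhomology of $U_{S'}$ with coefficients in the $m$-th tensor power of the
reduced chain complex of the group $V$. This vanishes below degree $m$. Applying
the idempotent to $f_{\{1,\dots,m\}*}$ and expanding, we get
$$\sum_J(-1)^{|J|}f_{J*}=0\quad\text{on $H_n(U_S)$.}$$

Subtracting a row from a higher row is conjugation by an element of $L$. So if
$J\neq\emptyset$, then $f_J$ is conjugate in $L$ to $f_{\{\max J\}}$. After mapping
to $H_n(L)$, the terms with $\max J\geq2$ therefore cancel in pairs, leaving
$f_{\{1\}*}=f_{\emptyset*}$. Now $f_{\{1\}}$ is the inclusion, and $f_\emptyset$
factors through $U_{S'}$.
\end{proof}

Let $\alpha$ be conjugation by the diagonal matrix with entries $-1$ at
$0,1\in\mQ$ and $+1$ elsewhere. It is an automorphism of $L$ of order two. Its
fixed subgroup is $L^\alpha=U\times L'$, where $U=U_{\{0,1\}}\cong C_{p^2}$ and
$L'$ consists of the matrices supported on $\mQ-\{0,1\}$.

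\begin{lemma}\label{twist}
The map $NK_1(\mZ U)\to NK_1(\mZ L,\alpha)$ is non-zero.
\end{lemma}

\begin{proof}
Let $\mathbf V_m$ be the endomorphism of a Bass Nil-group induced by
$t\mapsto t^m$, and let $\mathbf F_m$ be the corresponding transfer. Recall from
\cite{Fa} that $\mathbf F_m\mathbf V_m=m$, and that any given element of $NK_1$ is
killed by $\mathbf F_m$ for all large $m$. The group $NK_1(\mZ U)$ is $p$-primary,
and it is non-zero \cite{Ma, Ni}.

The operator $\mathbf V_2$ is not onto $NK_1(\mZ U)$. For if it were, any $x$
could be written as $\mathbf V_{2^r}x_r$ for all $r$. For large $r$ we would get
$2^rx_r=\mathbf F_{2^r}x=0$, so $x=0$. Choose $x\in NK_1(\mZ U)$ outside the image
of $\mathbf V_2$, and represent it by $1-\nu t$, with $\nu$ a nilpotent $n\times n$
matrix.

Suppose that $x$ dies in $NK_1(\mZ L,\alpha)$. Then it dies in
$NK_1(\mZ H,\alpha)$ for some finite, $\alpha$-invariant $H\geq U$. Put
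$P=H^\alpha$. The ring $\mZ H_\alpha[t]$ is a finitely generated free right module
over $\mZ P[t]$. The associated transfer carries the image of $x$ to the class of
$1-\tilde\nu t$, where $\tilde\nu=\nu\circ\alpha$ acts on the right $\mZ P$-module
$(\mZ H)^n$.

A double coset of $P$ in $H$ has odd cardinality. If it is $\alpha$-invariant, it
contains a fixed point, and so it equals $P$. Thus
$\mZ H=\mZ P\oplus W\oplus\alpha(W)$ as a $\mZ P$-bimodule, with $W$ spanned by
double cosets. On $(\mZ P)^n$ we have $\tilde\nu=\nu$. On $W^n\oplus\alpha(W)^n$
the map $\tilde\nu$ interchanges the two summands, and
$$\left[\begin{pmatrix}1&-\nu_1t\\-\nu_2t&1\end{pmatrix}\right]
=[1-\nu_1\nu_2t^2]\in\mathbf V_2NK_1(\mZ P).$$
Since the transfer is zero, the image of $x$ in $NK_1(\mZ P)$ lies in the image of
$\mathbf V_2$. Applying the retraction $P\leq U\times L'\to U$ contradicts the
choice of $x$.
\end{proof}

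Combining the last two lemmas with Theorem \ref{one}, we have:

\vskip 5pt
\noindent{\bf Fact 2:} $NK_1(\mZ L)=0$ and $NK_1(\mZ L,\alpha)\neq0$.
\vskip 5pt

\subsection{Passing to a finitely generated group}

We now embed $L$ in a finitely generated group without changing either Nil-group.

\begin{lemma}\label{tree}
Let $\phi:\Gamma\to\mZ$ be a homomorphism, and let $\Gamma$ act on a tree $Z$
without inversions. Suppose each edge stabilizer is the product of a free group
contained in $\ker\phi$ with an infinite cyclic group on which $\phi$ is non-zero.
Then $\mathcal N_n(\Gamma)\cong\bigoplus_v\mathcal N_n(\Gamma_v)$, where $v$ runs
over representatives for the orbits of vertices.
\end{lemma}

\begin{proof}
The group ring of a free group over a regular noetherian ring is regular coherent
\cite{Wa1}. So Waldhausen's theorem (\cite{Wa1}, see also \cite{BL}) shows that
$H_*^\Gamma(Z;\bK)\to K_*(\mZ\Gamma)$ is an isomorphism, and likewise for
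$\ker\phi$ in place of $\Gamma$. The cells of $\mR$ have stabilizer $\ker\phi$, so
$H_*^\Gamma(Z\times\mR;\bK)\to H_*^\Gamma(\mR;\bK)$ is an isomorphism too.

Hence $\mathcal N_*(\Gamma)$ is the relative homology of the projection
$Z\times\mR\to Z$. An orbit of cells of $Z$ contributes $\mathcal N_*$ of its
stabilizer. For edges this is zero, by \eqref{bhs} and regular coherence.
\end{proof}

We use the embedding of Higman, Neumann and Neumann \cite{HNN}. List the elements
of $L$ as $g_0=1,g_1,g_2,\dots$. Let $\tate{\sigma}$ be cyclic of order two, acting
on $L$ through $\alpha$, and let $\Phi$ be the free group on $a,b$. Put
$\widehat P=(L\rtimes\tate{\sigma})*\Phi$. The two families $b^{-n}ab^n$ and
$g_na^{-n}ba^n$, for $n\geq0$, are free bases of subgroups of $\widehat P$, as one
sees by projecting to $\Phi$. Form the HNN extension
$$\widehat G=\big\langle\,\widehat P,\ c\ \big|\
c^{-1}(b^{-n}ab^n)c=g_na^{-n}ba^n,\ n\geq0\,\big\rangle .$$
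It is generated by $\sigma$, $a$ and $c$. There is a homomorphism
$w:\widehat G\to\{\pm1\}$ with $w(\sigma)=-1$ that is trivial on $L$, $a$, $b$ and
$c$. Let $G=\ker w$. This group has index two, so it is finitely generated.
Conjugation by $\sigma$ extends $\alpha$ to an automorphism of $G$ of order two,
and
$$G\rtimes_\alpha\mZ\cong\{(g,n)\in\widehat G\times\mZ\ :\ w(g)=(-1)^n\}.$$

Let this group act through $\widehat G$ on the Bass-Serre tree of the HNN
extension. There is one orbit of vertices, and each edge stabilizer is the product
of a free subgroup of $G$ with $2\mZ$. The vertex stabilizer acts in turn on the
tree of the free product $\widehat P$. There the edge stabilizers are $2\mZ$, and
the vertex stabilizers are $L\rtimes_\alpha\mZ$ and $\Phi\times2\mZ$. Applying
Lemma \ref{tree} twice gives
$$\mathcal N_*(G\rtimes_\alpha\mZ)\cong\mathcal N_*(L\rtimes_\alpha\mZ).$$

The group $G\times\mZ$ acts through $G$ on the first tree, again with one orbit of
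vertices, and the vertex stabilizer acts on the second tree. The stabilizers at the
second stage are $L\times\mZ$ and two copies of $\Phi\times\mZ$. So
$\mathcal N_*(G\times\mZ)\cong\mathcal N_*(L\times\mZ)$.

Since $\alpha=\alpha^{-1}$, equation \eqref{bhs} and Fact 2 now give
$NK_1(\mZ G)=0$ and $NK_1(\mZ G,\alpha)\neq0$. This proves (B).

\subsection{Degrees two and higher}

Let $p$ be an odd prime, $T$ a finitely generated free abelian group, and
$\chi:T\to\mF_p^\times$ a surjection. Put $G=C_p\rtimes_\chi T$. An automorphism
$\alpha$ of $T$ with $\chi\alpha=\chi$ extends to $G$, acting trivially on $C_p$.
Let $\zeta$ be a primitive $p$-th root of unity. Rim's square for $\mZ C_p$ gives a
Milnor square
$$\begin{array}{ccc}
\mZ G_\alpha[t]&\longrightarrow&(\mZ[\zeta]\rtimes T)_\alpha[t]\\
\downarrow&&\downarrow\\
\mZ T_\alpha[t]&\longrightarrow&S=\mF_pT_\alpha[t].
\end{array}$$

By the main theorem of Land and Tamme \cite{LT}, there is a natural ring spectrum
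$E$ over $S$ such that the square with $E$ in place of $S$ becomes cartesian on
$K$-theory. As a bimodule, $E$ is the derived tensor product of the two
off-diagonal corners over $\mZ G_\alpha[t]$. So $\pi_*E$ is a sum of copies of
$H_*(C_p;\mZ[\zeta])$. This homology is $\mF_p$ in even degrees and zero in odd
degrees. In degree $2j>0$ it is $H_{2j-1}(C_p;\mZ)$, on which $T$ acts by
$\chi^j$. Thus $\pi_0E=S$, the odd homotopy groups vanish, and $\pi_{2j}E$ is free
of rank one over $S$ on a generator $u_j$ with
$$a\,u_j=\chi(a)^j\,u_j\,a\quad(a\in T),\qquad t\,u_j=u_j\,t .$$

Write $K(E,S)$ for the fiber of $K(E)\to K(S)$. The rings $\mZ T$,
$\mZ[\zeta]\rtimes T$ and $\mF_pT$ are regular noetherian, so their Nil-groups
vanish. Comparing with the square at $t=0$ gives
\begin{equation}\label{lt}
NK_i(\mZ G,\alpha)\cong\tK_{i+1}(E,S).
\end{equation}
By Waldhausen's computation of the first relative $K$-group \cite{Wa2}, we have
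$K_3(E,S)=\HH_0(S;\pi_2E)$. So:

\vskip 5pt
\noindent{\bf Fact 3:} $NK_2(\mZ G,\alpha)$ is the part of $\HH_0(S;\pi_2E)$ of
positive degree in $t$.
\vskip 5pt

\begin{lemma}\label{range}
We have $NK_i(\mZ G)=0$ for $i=2$ and for all $i\leq 2p-6$.
\end{lemma}

\begin{proof}
Take $\alpha=\mathrm{id}$, so that $S$ is commutative. Say that an $S$-bimodule $Q$
has \emph{weight} $J$ if $am=\chi(a)^Jma$ for all $a\in T$ and $m\in Q$. The left
and right actions of $a$ agree on $\THH_*(S;Q)$. If $p-1$ does not divide $J$,
then $(1-\chi(a)^J)a$ is a unit for some $a$, and so $\THH(S;Q)=0$. With Fact 3,
the case $J=1$ gives $NK_2(\mZ G)=0$.

For any $S$-bimodule $Q$, change of rings gives
$$\THH(E;Q)\simeq\THH\big(S;Q\otimes_S(S\otimes_ES)\big).$$
There is a spectral sequence
$\Tor^{\pi_*E}_{r,2J}(S,S)\Rightarrow\pi_{r+2J}(S\otimes_ES)$. The bar resolution
over $S$ shows that $\Tor_{r,2J}$ has weight $J$, and that $J=0$ contributes only
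$S$, in degree zero.

Now filter $\THH(E)=\THH(E;E)$ by the Postnikov tower of the coefficients. We find
that the fiber of $\THH(E)\to\THH(S)$ is built from spectra $\Sigma^d\THH(S;Q)$,
where $Q$ has weight $J\geq1$ and $d\geq2J$, with finitely many for each $d$. These
vanish unless $J\geq p-1$. So the fiber has no homotopy below degree $2p-2$.

Modulo $p$, the functor $\TC$ lowers connectivity by at most one \cite{CMM}, and
$K(E,S)\simeq\TC(E,S)$ \cite{DGM}. So $K(E,S)/p$ has no homotopy below degree
$2p-3$, and $K_n(E,S)$ has no $p$-torsion for $n\leq2p-5$. On the other hand,
$NK_i(\mZ G)$ is $p$-primary torsion \cite{We1}, because $\mZ[\frac1p]G$ is
regular. The lemma follows from \eqref{lt}.
\end{proof}

To choose $\alpha$, let $T_0$ be the additive group of
$\mZ[z]/(1+z+\dots+z^{p-2})$, and let $\alpha$ be multiplication by $z$. Then
$\alpha$ has order $p-1$ and no non-zero fixed vectors. Let
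$\chi(f)=\gamma^{f(1)}$, where $\gamma$ generates $\mF_p^\times$. This is a
well-defined, $\alpha$-invariant surjection. Put $G_0=C_p\rtimes_\chi T_0$.

The part of $\HH_0(S;\pi_2E)$ of degree one in $t$ is the group of coinvariants of
$T_0\rtimes_\alpha\mZ$, acting by conjugation on
$\bigoplus_{b\in T_0}\mF_p\,btu_1$. This action permutes the summands. The
stabilizer of $\mF_p\,tu_1$ is the centralizer of $t$, which is $\tate{t}$, and it
acts trivially on this summand. So the coinvariants are non-zero, and
$NK_2(\mZ G_0,\alpha)\neq0$ by Fact 3. For $p=3$ we have $G_0=C_3\rtimes\mZ$, and
Lemma \ref{range} gives $NK_2(\mZ G_0)=0$. Its Nil-groups in degrees $i\leq 1$
vanish by \eqref{lt}, since $K_n(E,S)=0$ for $n\leq2$.

Given $N$, choose $p$ with $2p-6\geq N$. Let $G=G_0\times\mZ^{N-2}$, with $\alpha$
acting trivially on the second factor. Lemma \ref{range} applies to $G$, so
$NK_i(\mZ G)=0$ for $i\leq N$. By the Bass-Heller-Swan theorem,
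$NK_2(\mZ G_0,\alpha)$ is a summand of $NK_i(\mZ G,\alpha)$ for $2\leq i\leq N$.
This proves (C).

\subsection{General rings}

For a graded $\mQ$-algebra $\Lambda=\bigoplus_{n\geq0}\Lambda_n$, let $\delta$ be
the automorphism that multiplies $\Lambda_n$ by $2^n$. Weibel \cite{We2} showed
that $K_j(\Lambda,\Lambda_+)$ is a continuous module over the big Witt vectors of
$\mQ$, with $\delta$ acting as the Teichm\"uller element $[2]$. This gives:

\vskip 5pt
\noindent{\bf Fact 4:} The group $K_j(\Lambda,\Lambda_+)$ is a $\mQ$-vector space
on which $\delta$ is diagonalizable, with eigenvalues among the $2^n$ for
$n\geq1$.
\vskip 5pt

Choose a finitely generated commutative graded $\mQ$-algebra $\Lambda$ with
$\Lambda_0$ regular and $K_i(\Lambda,\Lambda_+)\neq0$. Such an algebra exists for
every $i$. Indeed, the homogeneous coordinate ring of a smooth hypersurface $X$ of
dimension $d\geq1$ has $K_{-d}\cong\bigoplus_{n\geq1}H^d(X,\cO(n))$ \cite{CHWW2},
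which is non-zero when $\deg X\geq d+3$. Adjoining Laurent variables of degree zero
then gives every $i\geq-d$.

Let $R$ be the skew Laurent ring $\Lambda[u^{\pm1}]$ with $ubu^{-1}=\delta(b)$. It
is noetherian. Grade $R[x_1,\dots,x_n]$ by giving $u$ and the $x_j$ degree zero.
Then $\delta$ is inner, so it acts trivially on $K$-theory. By Fact 4,
$$K_*(R[x_1,\dots,x_n])=K_*(\Lambda_0[u^{\pm1},x_1,\dots,x_n])
=K_*(\Lambda_0[u^{\pm1}]).$$
In particular the left side does not depend on $n$.

Let $\alpha$ fix $\Lambda$ and send $u$ to $2u$. Then $R_\alpha[t]$ is the skew
Laurent ring over $\Lambda[t]$ for the automorphism $\rho$ given by
$\rho(bt^m)=2^{-m}\delta(b)t^m$. By the twisted Bass-Heller-Swan theorem, the
coinvariants of $\rho$ on $NK_i(\Lambda)$ inject into $NK_i(R,\alpha)$.

Since $NK_i(\Lambda_0)=0$, Fact 4 applies to $NK_i(\Lambda)$ for both gradings of
$\Lambda[t]$. So $\rho$ is a product of commuting diagonalizable operators, and its
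invariants are isomorphic to its coinvariants. Let $h:\Lambda\to\Lambda[t]$ send
$b\in\Lambda_n$ to $bt^n$. Then $\rho h=h$, and $h$ is split by $t\mapsto1$. So $h$
embeds $K_i(\Lambda,\Lambda_+)$ in the invariants of $NK_i(\Lambda)$. Hence
$NK_i(R,\alpha)\neq0$. This proves (D), and completes the proof of the Main
Theorem.

\section{Concluding remarks.}

The contrast between degrees $0$ and $1$ can be traced to the ring
$B=\mQ_p\tate t$. In degree $0$, a finite subgroup $H$ is detected by dividing a
class in $\tK_1(B)$ by $|H|$, and the resulting element of $\mQ_p/\mZ_p$ survives
in every larger group. Lemma \ref{dense} says that
$\tK_2(B)\otimes\mQ_p/\mZ_p=0$, so no such invariant is available one degree
higher.

Our group in (B) has finite subgroups of unbounded order, and we have not produced
a finitely presented example. We therefore leave open the following:

\vskip 5pt
\noindent{\bf Question:} Does $NK_1(\mZ G)=0$ imply $NK_1(\mZ G,\alpha)=0$ when $G$
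is finitely presented, or when $G$ is virtually torsion free?
\vskip 5pt

Finally, one can assume that the Bass Nil-groups vanish in all degrees at once. By
(D), this does not help for general rings. For group rings, Theorem \ref{zero}
shows that all finite subgroups must then have square-free order, while (C) shows
that no finite range of degrees excludes torsion. We do not know whether the
vanishing of $NK_i(\mZ G)$ for every $i$ forces $G$ to be torsion free.

\begin{thebibliography}{CHWW2}

\bibitem[AMMN]{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On
the Beilinson fiber square}, Duke Math. J. 171 (2022).

\bibitem[At]{At} M. F. Atiyah, \emph{Characters and cohomology of finite groups},
Publ. Math. IH\'ES 9 (1961).

\bibitem[BL]{BL} A. Bartels and W. L\"uck, \emph{Isomorphism conjecture for
homotopy $K$-theory and groups acting on trees}, J. Pure Appl. Algebra 205 (2006).

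\bibitem[Be]{Be} A. J. Berrick, \emph{A topologist's view of perfect and acyclic
groups}, in Invitations to geometry and topology, Oxford Univ. Press, 2002.

\bibitem[CMPT]{CMPT} T. Chinburg, M. Morrow, G. Pappas and M. J. Taylor, \emph{The
Nil $K$-groups of finite groups}, arXiv:2609.13908.

\bibitem[CPT]{CPT} T. Chinburg, G. Pappas and M. J. Taylor, \emph{$K_1$ of a
$p$-adic group ring II. The determinantal kernel $SK_1$}, J. Pure Appl. Algebra
219 (2015).

\bibitem[CMM]{CMM} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and
topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem[CHWW1]{CHWW1} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
\emph{A negative answer to a question of Bass}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem[CHWW2]{CHWW2} G. Corti\~nas, C. Haesemeyer, M. Walker and C. Weibel,
\emph{$K$-theory of cones of smooth varieties}, J. Algebraic Geom. 22 (2013).

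\bibitem[DKR]{DKR} J. F. Davis, Q. Khan and A. Ranicki, \emph{Algebraic $K$-theory
over the infinite dihedral group: an algebraic approach}, Algebr. Geom. Topol. 11
(2011).

\bibitem[DL]{DL} J. F. Davis and W. L\"uck, \emph{Spaces over a category and
assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15
(1998).

\bibitem[DQR]{DQR} J. F. Davis, F. Quinn and H. Reich, \emph{Algebraic $K$-theory
over the infinite dihedral group: a controlled topology approach}, J. Topol. 4
(2011).

\bibitem[DGM]{DGM} B. I. Dundas, T. G. Goodwillie and R. McCarthy, \emph{The local
structure of algebraic $K$-theory}, Springer, 2013.

\bibitem[Fa]{Fa} F. T. Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math.
Soc. 65 (1977).

\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, \emph{The lower algebraic
$K$-theory of virtually infinite cyclic groups}, $K$-Theory 9 (1995).

\bibitem[GH]{GH} T. Geisser and L. Hesselholt, \emph{On the relative and
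birelative algebraic $K$-theory of rings of finite characteristic}, J. Amer. Math.
Soc. 24 (2011).

\bibitem[Ha]{Ha} D. R. Harmon, \emph{$NK_1$ of finite groups}, Proc. Amer. Math.
Soc. 100 (1987).

\bibitem[HNN]{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding
theorems for groups}, J. London Math. Soc. 24 (1949).

\bibitem[JR]{JR} D. Juan-Pineda and R. Ramos, \emph{On the vanishing of twisted
nil groups}, J. $K$-Theory 3 (2009).

\bibitem[LO]{LO} J.-F. Lafont and I. J. Ortiz, \emph{Relating the Farrell
Nil-groups to the Waldhausen Nil-groups}, Forum Math. 20 (2008),
arXiv:math/0609711.

\bibitem[LT]{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann.
of Math. 190 (2019).

\bibitem[LS]{LS} W. L\"uck and W. Steimle, \emph{A twisted Bass-Heller-Swan
decomposition for the algebraic $K$-theory of additive categories}, Forum Math. 28
(2016).

\bibitem[Ma]{Ma} R. D. Martin, \emph{Nilgroups of finite abelian groups}, Ph.D.
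thesis, Columbia University, 1975.

\bibitem[Ni]{Ni} J. Nicholson, \emph{Simple homotopy types of manifolds with
abelian fundamental group}, arXiv:2612.00122.

\bibitem[NS]{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic
homology}, Acta Math. 221 (2018).

\bibitem[Ol]{Ol} R. Oliver, \emph{Whitehead groups of finite groups}, Cambridge
Univ. Press, 1988.

\bibitem[Wa1]{Wa1} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free
products}, Ann. of Math. 108 (1978).

\bibitem[Wa2]{Wa2} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces
I}, Proc. Sympos. Pure Math. 32 (1978).

\bibitem[We1]{We1} C. Weibel, \emph{Mayer-Vietoris sequences and module structures
on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981.

\bibitem[We2]{We2} C. Weibel, \emph{Module structures on the $K$-theory of graded
rings}, J. Algebra 105 (1987).

\bibitem[We3]{We3} C. Weibel, \emph{The $K$-book}, Amer. Math. Soc., 2013.

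\end{thebibliography}

\end{document}
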